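\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^2}
\newcommand{\Sph}{\mathbb S^3}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Testing lines in the tangent case]{Testing families of lines in the ball:\\ a short proof of the tangent case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
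Let $a,b$ be distinct points of a complex line tangent to the unit sphere of $\C^2$ at $p$. Baracco and Pinton proved that a continuous function on the sphere which extends holomorphically along the lines through $a$ and those through $b$ also extends along the lines through $p$. We give a short proof that uses no CR geometry. Its main step is an induction on moments, which works because $(\zeta-\alpha)^n$ and $(\zeta-\beta)^n$ are coprime for $\alpha\ne\beta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

By Hartogs' theorem, holomorphy in several variables can be verified on complex lines. The boundary version of this principle asks which families of lines recognize, among the continuous functions on the boundary of a domain, the boundary values of holomorphic functions. We consider this question for the open unit ball $\B\subset\C^2$ and its boundary $\Sph$. All lines are complex, and $\ip{z}{z'}=z_1\bar z'_1+z_2\bar z'_2$.

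\begin{definition}
A continuous function on a circle \emph{extends holomorphically} from that circle if it has a continuous extension to the closed disc which is holomorphic in the interior. A function $f\in C(\Sph)$ \emph{extends holomorphically along a line} $L$ if it extends holomorphically from the circle $L\cap\Sph$ into the disc $L\cap\B$. Lines that miss $\B$ impose no condition.
\end{definition}

\begin{definition}
A family of lines is \emph{testing} if every $f\in C(\Sph)$ that extends holomorphically along all of them is the restriction of a function continuous on $\overline{\B}$ and holomorphic on $\B$.
\end{definition}

The lines through two points of $\B$ suffice to test real analytic functions \cite{A11} and smooth functions \cite{G12b}, but not continuous ones. Baracco \cite{B13} showed that the lines through three non-collinear points of $\B$ form a testing family. Globevnik \cite{G12a} allowed the points to leave the ball, provided that one of the joining lines still meets it; see Theorem \ref{thm:G} below.

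When the line joining two points is tangent to the sphere, the lines through these points test real analytic functions \cite{BP18}, but they do not test smooth ones \cite[Section 1]{BP23}. For continuous functions, Baracco and Pinton \cite{BP23} proved the following theorem, of which we give a new proof.

\begin{theorem}\label{thm:main}
Let $a\ne b$ be points of the line tangent to $\Sph$ at $p$. If $f\in C(\Sph)$ extends holomorphically along all lines through $a$ and all lines through $b$, then it extends holomorphically along all lines through $p$.
\end{theorem}

As in \cite{BP23}, this combines with Globevnik's theorem to give a test with three points.

\begin{corollary}\label{cor:three}
Let $a,b,c\in\C^2$ be non-collinear, and let the line through $a$ and $b$ be tangent to $\Sph$ at $p$. If one of $a,b$ equals $p$, assume that the other has Hermitian product with $c$ different from $1$. Then the lines that pass through $a$, $b$ or $c$ form a testing family.
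\end{corollary}

The extra assumption is void for $a,b\neq p$, the situation treated in \cite{BP23}. In the remaining case it is necessary (Remark \ref{rem:exception}).

We keep the outline of \cite{BP23}, which in turn draws on \cite{G12a}: weighted integrals of $f$ over the circles cut out by the lines through $p$ define a function in the plane, which extends from two families of concentric circles and must be shown to vanish. That vanishing is the difficult part of \cite{BP23}. There the function is lifted to two Levi-flat hypersurfaces in $\C^2$, the two lifts are matched by Tumanov's propagation theorem \cite{T97} and the local Bochner tube theorem, and the conclusion comes from Lewy's extension method, following \cite{T07}. The new ingredient here is a short computation with polynomials that replaces all of this. We also use a weight that can be removed by dominated convergence, so that no Phragm\'en--Lindel\"of argument is needed. This weight is the kernel of the Fourier transform in the central variable of the Heisenberg group, a standard tool; for Morera theorems in that setting see \cite{ABCP}.

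Section \ref{sec:reduction} contains the reduction to the plane, Section \ref{sec:circles} the vanishing result, and Section \ref{sec:end} the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:three}. Beyond elementary integration theory, the proof of the theorem uses only the injectivity of the Fourier transform and the classical \emph{moment criterion}: a continuous function $u$ extends holomorphically from a circle $\Gamma\subset\C$ if and only if
\begin{equation}\label{eq:criterion}
\int_\Gamma u(\tau)q(\tau)\,d\tau=0\qquad\text{for all }q\in\C[\tau].
\end{equation}

\section{Reduction to a problem in the plane}\label{sec:reduction}

\subsection{Sending the tangent line to infinity}
Let $f,a,b,p$ be as in Theorem \ref{thm:main}. There is nothing to prove if $a=p$ or $b=p$. After a unitary change of coordinates we may therefore assume that
\[
p=(0,1),\qquad a=(1/\bar\alpha,1),\qquad b=(1/\bar\beta,1),
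\]
where $\alpha,\beta$ are distinct nonzero complex numbers. On $\{z_2\ne1\}$ we use the Cayley coordinates
\[
\zeta=\frac{z_1}{1-z_2},\qquad w=\frac{2}{1-z_2},\qquad\text{so that}\qquad
z=\Psi(\zeta,w):=\Bigl(\frac{2\zeta}{w},\,1-\frac2w\Bigr).
\]
Since
\[
1-|\Psi(\zeta,w)|^2=\frac{4}{|w|^2}\bigl(\Re w-1-|\zeta|^2\bigr),
\]
the ball becomes $\{\Re w>1+|\zeta|^2\}$, and $\Sph\setminus\{p\}$ becomes
\[
M=\{(\zeta,w):\Re w=1+|\zeta|^2\}.
\]
The lines through $p$ that meet the ball are those on which $\zeta$ is constant.

For $\gamma\in\{\alpha,\beta\}$, $r>0$ and $t\in\R$, consider the affine function
\[
w_{r,t}(\zeta)=2\bar\gamma\zeta+\kappa,\qquad \kappa=1+r^2-|\gamma|^2+it.
\]
It satisfies
\begin{equation}\label{eq:disc}
\Re w_{r,t}(\zeta)-1-|\zeta|^2=r^2-|\zeta-\gamma|^2.
\end{equation}

\begin{lemma}\label{lem:disc}
The function $\zeta\mapsto f\bigl(\Psi(\zeta,w_{r,t}(\zeta))\bigr)$ extends holomorphically from the circle $|\zeta-\gamma|=r$.
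\end{lemma}

\begin{proof}
In the original coordinates, the equation $w=w_{r,t}(\zeta)$ reads $2=2\bar\gamma z_1+\kappa(1-z_2)$. This is a line $L$ through $(1/\bar\gamma,1)$, that is, through $a$ or $b$. By \eqref{eq:disc}, the holomorphic map $\zeta\mapsto\Psi(\zeta,w_{r,t}(\zeta))$ sends the disc $|\zeta-\gamma|<r$ into $L\cap\B$ and its boundary into $L\cap\Sph$. Compose it with the extension of $f$ along $L$.
\end{proof}

\subsection{The averaged function}
Fix an integer $k\ge0$ and a number $\varepsilon>0$. For $(\zeta,w)\in M$ set
\[
g(\zeta,w)=f(\Psi(\zeta,w))\,w^{-k-2}e^{-\varepsilon w},
\]
and define
\begin{equation}\label{eq:h}
h(\zeta)=\int_\R g\bigl(\zeta,1+|\zeta|^2+it\bigr)\,dt,\qquad\zeta\in\C.
\end{equation}

\begin{proposition}\label{prop:average}
The function $h$ is continuous, satisfies $|h(\zeta)|\le\pi\|f\|_\infty e^{-\varepsilon|\zeta|^2}$, and extends holomorphically from every circle centered at $\alpha$ or at $\beta$.
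\end{proposition}

\begin{proof}
The first two assertions follow from the bound
\begin{equation}\label{eq:bound}
\bigl|g\bigl(\zeta,1+|\zeta|^2+it\bigr)\bigr|\le\frac{\|f\|_\infty\, e^{-\varepsilon|\zeta|^2}}{1+t^2}.
\end{equation}
Let $\Gamma$ be the circle $|\zeta-\gamma|=r$, where $\gamma\in\{\alpha,\beta\}$. For $\zeta\in\Gamma$, equation \eqref{eq:disc} gives $w_{r,t}(\zeta)=1+|\zeta|^2+i\bigl(t+2\Im(\bar\gamma\zeta)\bigr)$. Translating $t$ in \eqref{eq:h}, we get
\[
h(\zeta)=\int_\R g\bigl(\zeta,w_{r,t}(\zeta)\bigr)\,dt,\qquad\zeta\in\Gamma.
\]
For each $t$ the integrand extends holomorphically from $\Gamma$, by Lemma \ref{lem:disc} and because $\Re w_{r,t}\ge1$ on the closed disc. So the integrand satisfies \eqref{eq:criterion}. By \eqref{eq:bound} and Fubini's theorem, so does $h$.
\end{proof}

\section{Two families of concentric circles}\label{sec:circles}

The next statement, with the decay rate $O(|\zeta|e^{-|\zeta|})$, is the main result of \cite[Section 4]{BP23}.

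\begin{proposition}\label{prop:vanish}
Let $\alpha\ne\beta$, and let $h\in C(\C)$ satisfy $|h(\zeta)|\le Ce^{-\varepsilon|\zeta|}$ for some $C,\varepsilon>0$. If $h$ extends holomorphically from every circle centered at $\alpha$ or at $\beta$, then $h=0$.
\end{proposition}

\begin{proof}
For a polynomial $P$ in $\zeta$ and $\bar\zeta$, put $\mu(P)=\int_\C hP\,dA$, where $dA$ is area measure. Let $\gamma\in\{\alpha,\beta\}$, $q\in\C[\zeta]$ and $n\ge0$. Polar coordinates centered at $\gamma$ and \eqref{eq:criterion} give
\begin{equation}\label{eq:moments}
\mu\Bigl(q(\zeta)(\zeta-\gamma)^{n+1}(\bar\zeta-\bar\gamma)^n\Bigr)
=\frac1i\int_0^\infty r^{2n+1}\Bigl(\int_{|\zeta-\gamma|=r}hq\,d\zeta\Bigr)dr=0.
\end{equation}

We claim that $\mu(q\,\bar\zeta^{\,n})=0$ for all $q\in\C[\zeta]$ and $n\ge0$. Assume this for all exponents less than $n$, which is no assumption if $n=0$. Then $(\bar\zeta-\bar\gamma)^n$ may be replaced by $\bar\zeta^{\,n}$ on the left of \eqref{eq:moments}. Thus the linear functional $q\mapsto\mu(q\,\bar\zeta^{\,n})$ on $\C[\zeta]$ vanishes on the multiples of $(\zeta-\alpha)^{n+1}$ and on the multiples of $(\zeta-\beta)^{n+1}$. These two polynomials are coprime, so every $q$ is a sum of two such multiples. The claim follows by induction.

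Hence all moments of $h$ are zero, that is, the Fourier transform $\hat h$ vanishes to infinite order at the origin. Since $h$ decays exponentially, $\hat h$ is real analytic on $\R^2$. Therefore $\hat h=0$ and $h=0$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:average} and \ref{prop:vanish}, the integral \eqref{eq:h} is zero for all $\zeta\in\C$, $k\ge0$ and $\varepsilon>0$. Let $\varepsilon\to0$. By \eqref{eq:bound} and dominated convergence,
\[
\int_{\Re w=1+|\zeta|^2}f(\Psi(\zeta,w))\,w^{-k-2}\,dw=0.
\]
Substitute $\tau=2/w$. Then $\Psi(\zeta,w)=(\zeta\tau,1-\tau)$ and $w^{-k-2}\,dw=-2^{-k-1}\tau^k\,d\tau$. The path of integration becomes the circle $\Gamma_\zeta=\{\tau:(\zeta\tau,1-\tau)\in\Sph\}$ with the point $0$ removed. Hence
\[
\int_{\Gamma_\zeta}f(\zeta\tau,1-\tau)\,\tau^k\,d\tau=0\qquad\text{for all }k\ge0.
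\]
By the moment criterion, $f$ extends holomorphically along the line $\tau\mapsto(\zeta\tau,1-\tau)$. Every line through $p$ that meets $\B$ has this form.
\end{proof}

For the corollary, and only there, we need the following result.

\begin{theorem}[Globevnik {\cite[Corollary 1.3]{G12a}}]\label{thm:G}
Let $x,y,d\in\C^2$ be non-collinear. Suppose that the line through $x$ and $y$ meets $\B$, that $\ip xy\ne1$, and that at least one of $\ip xd$, $\ip yd$ differs from $1$. Then the lines that pass through $x$, $y$ or $d$ form a testing family.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:three}]
The tangent line $T=\{z:\ip zp=1\}$ does not contain $c$. So $\ip pc\ne1$, and the line through $p$ and $c$ meets $\B$. Choose $d\in\{a,b\}\setminus\{p\}$ with $\ip dc\ne1$. If $p\in\{a,b\}$, this is possible by assumption. Otherwise it is possible because the affine function $\ip{\cdot}{c}-1$ is nonzero at $p$, and so has at most one zero on $T$. The points $p,c,d$ are non-collinear, since $T$ is the line through $p$ and $d$.

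If $f\in C(\Sph)$ extends along the lines through $a$, $b$ and $c$, then by Theorem \ref{thm:main} it extends along those through $p$, $c$ and $d$. Apply Theorem \ref{thm:G} with $x=p$ and $y=c$.
\end{proof}

\begin{remark}\label{rem:exception}
The corollary fails if $a=p$ and $\ip bc=1$, as a variant of the examples in \cite[Section 3]{G12a} shows. The function $\ell(z)=1-\ip zb$ then vanishes at $a$ and $c$. Define $f\in C(\Sph)$ by
\[
f(z)=(1-\ip za)(1-\ip zc)\,\ell(z)^2\big/\,\overline{\ell(z)},
\]
with $f=0$ where $\ell=0$. Consider a line $z=x+\tau v$ that meets $\B$, with $|v|=1$. On its intersection with $\Sph$ we have $\bar\tau\ip zv=1-\ip zx$, and consequently
\[
\overline{\ell(z)}\,\ip zv=
\begin{cases}
-\ip bv\,(1-\ip zx)&\text{if }x\in\{a,c\},\\[2pt]
\bigl(1-|b|^2+|\ip bv|^2\bigr)\,\tau&\text{if }x=b.
\end{cases}
\]
In the first case $f$ agrees on the circle with a polynomial in $\tau$, which is zero if $\ip bv=0$. In the second case the coefficient of $\tau$ is positive because the line meets $\B$, and $\tau\neq0$ on the closed disc because $|b|>1$. So $f$ extends along all lines through $a$, $b$ and $c$. It is not the boundary value of a holomorphic function, since the tangential operator $z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2}$ does not annihilate it on $\{\ell\ne0\}$.
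\end{remark}

\end{document}
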